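\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\oh}{\mathcal{O}}
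\newcommand{\ab}{\mathrm{ab}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title[Finite differences of Heegner cycles]{Finite differences of Heegner cycles and Griffiths groups of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of Lilienfeldt's theorem that the Heegner cycles attached to one imaginary quadratic field span a subgroup of infinite rank in the Griffiths group of a Kuga--Sato variety. Earlier proofs start from a complex or $p$-adic formula for the Abel--Jacobi image of each cycle. No such formula is needed here. Along an arithmetic progression of CM points the homology class of the cycle in its fibre varies polynomially, so a finite difference of the cycles bounds an evident chain. A localisation sequence takes the place of Bloch's map on torsion cycles, and no ring class field is computed. The argument also covers products with even powers of a CM elliptic curve, and it does not require the Heegner hypothesis.
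\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Heegner cycles}

The motives of cusp forms of weight $k+2$ occur in the Kuga--Sato variety $W_k$, a compactified $k$-th fibre power of the universal elliptic curve \cite{scholl}. When $k$ is even, a fibre with complex multiplication (CM) contains extra algebraic cycles, built from graphs of endomorphisms. These Heegner cycles were proposed in \cite[\S V.4]{GZ} as substitutes for Heegner points in higher weight. They form an Euler system \cite{nekovar}, and their heights compute central derivatives of $L$-functions \cite{zhang}. Our concern is with their classes modulo algebraic equivalence.

\subsection{The Griffiths group}

For a smooth projective variety $X$, write $\Gr^j(X)$ for the quotient of the null-homologous cycles of codimension $j$ by the algebraically trivial ones. Griffiths \cite{griffiths} found that this group can have positive rank, and Clemens \cite{clemens} that the rank can be infinite. Over number fields, Bloch \cite{bloch84} used the Galois action on \'etale cohomology to exhibit a class of infinite order. Schoen \cite{schoen} joined Bloch's technique to a period computation and obtained infinite rank over $\Qb$ for elliptic modular threefolds, using CM cycles with varying CM field. Besser \cite{besser} treated families over Shimura curves. More recently, Shnidman and Sweeting \cite{SS} have obtained infinite rank for cubes of many elliptic curves over $\Qb$ by means of semistable reduction.

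\subsection{Generalised Heegner cycles}

Bertolini, Darmon, and Prasanna \cite{bdp1,bdp3} extended the construction of Heegner cycles to products of $W_k$ with powers of a CM elliptic curve. Burungale \cite{burungale} derived infinite rank statements for such products from their $p$-adic Abel--Jacobi formula and non-vanishing results of Hida and Hsieh. Bertolini, Darmon, Lilienfeldt, and Prasanna \cite{bdlp} computed the complex Abel--Jacobi images of generalised Heegner cycles and carried Schoen's method over to them. Lilienfeldt \cite{lil} deduced from \cite{bdlp} a formula for classical Heegner cycles, and used it to prove the two theorems below under the Heegner hypothesis. Our purpose is to prove these theorems more simply.

\subsection{Main results}

\subsubsection{Setup and assumptions}\label{ss:setup}

Fix integers $N\geq 5$ and $k=2r\geq 2$, and let $W=W_k$ be the Kuga--Sato variety of level $\Gamma_1(N)$ over $\Q$. Let $K$ be any imaginary quadratic field, with discriminant $-d_K$ and Hilbert class field $H$. Fix an elliptic curve $A$ over $H$ with $\End_H(A)=\oh_K$, and a point $t\in A(\Qb)$ of exact order $N$. Denote by $\Isog^t(A)$ the set of isomorphism classes of isogenies $\varphi\colon A\to A'$ over $\Qb$ that are injective on $\langle t\rangle$. Each $\varphi\in\Isog^t(A)$ has a Heegner cycle $\Delta_\varphi$ on $W$ and, for each even $k'$ with $0\leq k'\leq k$, a generalised Heegner cycle $\Delta_{k',\varphi}$ on $W\times A^{k'}$. The definitions are recalled in Section \ref{s:cycles}.

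\subsubsection{Griffiths groups of Kuga--Sato varieties and of their products}

\begin{theorem}\label{thm:main}
The cycles $\Delta_\varphi$, for $\varphi\in\Isog^t(A)$, generate a subgroup of infinite rank in $\Gr^{r+1}(W_{K^{\ab}})$. Its image in $\Gr^{r+1}(W_{\Qb})$ also has infinite rank.
\end{theorem}

\begin{theorem}\label{thm:products}
Let $0\leq k'=2r'\leq k$. The cycles $\Delta_{k',\varphi}$, for $\varphi\in\Isog^t(A)$, generate a subgroup of infinite rank in $\Gr^{r+r'+1}((W\times A^{k'})_{K^{\ab}})$. Its image over $\Qb$ also has infinite rank.
\end{theorem}

\begin{remark}
Suppose that the primes dividing $N$ split in $K$, and that $t$ generates $A[\mathcal N]$ for an ideal with $\oh_K/\mathcal N\simeq\Z/N\Z$. Then these statements contain Theorems 1.4 and 1.7 of \cite{lil}, where our cycles are written $\tilde\Delta^{\mathrm{HC}}_\varphi$ and $\tilde\Delta_{k,k',\varphi}$. The Abel--Jacobi formula for a single cycle, \cite[Theorem 1.1]{lil}, is neither used nor reproved here.
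\end{remark}

\subsection{Strategy}

A group of cycles of finite rank is fixed, up to torsion, by the absolute Galois group of some number field $F$. It is therefore enough to find, for every $F$, two Heegner cycles that are conjugate over $F$ and whose difference has infinite order. We write down a sequence $Z_j$ of differences of conjugates, lying above equally spaced points on two vertical lines in the upper half-plane. If $\nabla$ is the difference operator in $j$, then $\nabla^{k+1}Z_j$ bounds a chain above compact segments of these lines. Its Abel--Jacobi image is a fixed multiple of $\nabla^{k+1}J_j$, where the sequence $J_j$ tends to zero and is eventually non-zero. If all the $Z_j$ were torsion, a Frobenius argument would confine $\nabla^{k+1}J_j$ to a lattice. Then $J_j$ would eventually be a polynomial in $j$, which is absurd.

The idea of playing small periods against an arithmetic bound on torsion is Schoen's \cite{schoen}, after Bloch \cite{bloch84}. From \cite{bdlp,lil} we take the shape of the isogenies, the use of differences of conjugates, and the use of two inert primes. Chains obtained by transporting a cycle along a path appear in \cite{schoen,bdlp}. The proof departs from \cite{lil} in three places.

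\begin{enumerate}
\item Taking finite differences of the cycles removes the need to bound a single Heegner cycle. This eliminates \cite[Theorem 1]{bdlp} and its transfer to $W$. A positivity remark then replaces the asymptotic evaluation of the integrals. Differencing is a classical device for integer-valued sequences, but we know of no earlier use of it for this problem.
\item The torsion bound is read off from one localisation sequence. Bloch's map \cite{bloch79}, its Galois equivariance, and its comparison with the complex Abel--Jacobi map are not needed. The sequence is the one that defines the \'etale Abel--Jacobi map \cite[\S 9]{jannsen}, and our use of it is close to Schreieder's treatment of torsion cycles \cite[\S\S 7.5, 8]{schreieder}.
\item Since a single pair of conjugates suffices for each $F$, we need no conductors of the isogenous curves, no ring class fields, and no group rings of their Galois groups.
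\end{enumerate}

Beyond basic facts on cycles, cohomology and modular curves, we quote Scholl's description of the cohomology of $W$, the classical theory of complex multiplication, and Deligne's theorem on Frobenius eigenvalues. All three are also used in \cite{lil}.

\subsection{Outline}

Sections \ref{s:KS} and \ref{s:cycles} recall the varieties and the cycles. Section \ref{s:torsion} proves the torsion bound. Section \ref{s:isogenies} chooses the isogenies, and Section \ref{s:differences} computes the periods of the finite differences. The theorems are proved in Section \ref{s:rank}.

\subsection{Notations and conventions}

We regard $\Qb$ as a subfield of $\CC$ and put $G_F=\Gal(\Qb/F)$. Homology and cohomology groups without a subscript $\et$ are those of the complex points. A cycle is \emph{null-homologous} if its rational homology class vanishes, and it \emph{bounds} if its integral class vanishes. The distinction has no effect on ranks. We write $\langle 1,z\rangle=\Z+\Z z$, and $\nabla a_j=a_{j+1}-a_j$ for a sequence $(a_j)$ in an abelian group. A sequence in a vector space over $\Q$ is killed by $\nabla^{k+1}$ exactly when it is a polynomial in $j$ of degree at most $k$.

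\section{Kuga--Sato varieties and their periods}\label{s:KS}

\subsection{Cusp forms}

The variety $W$ is the canonical desingularisation of the $k$-th fibre power of the universal generalised elliptic curve over $X_1(N)$; see \cite{scholl} and \cite[Appendix]{bdp1}. It is smooth and projective over $\Q$, of dimension $k+1$. As $N\geq5$, an elliptic curve $E$ with a point of exact order $N$ determines an identification of $E^k$ with a fibre of $W\to X_1(N)$. For $z$ in the upper half-plane, the fibre above $z$ will mean the one given by $(\CC/\langle1,z\rangle,1/N)$. This provides local coordinates $z,w_1,\dots,w_k$.

The group $\Lambda=(\Z/N\Z\rtimes\mu_2)^k\rtimes\Sigma_k$ acts on $W$ over $\Q$ by translations, sign changes and permutations of the factors. Let $\chi\colon\Lambda\to\{\pm1\}$ be the product of the $k$ signs and the sign of the permutation, and put
\[
\tilde\epsilon=\sum_{g\in\Lambda}\chi(g)\,g .
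\]
Thus $\epsilon=\tilde\epsilon/|\Lambda|$ is Scholl's projector. For $f$ in $S:=S_{k+2}(\Gamma_1(N))$, set
\[
\omega_f=f(z)\,dz\wedge dw_1\wedge\dots\wedge dw_k,
\]
so that $g^*\omega_f=\chi(g)\omega_f$. We quote the following form of the Eichler--Shimura isomorphism.

\begin{proposition}[{\cite{scholl}, \cite[Lemma 2.2 and Corollary 2.3]{bdp1}}]\label{prop:scholl}
The forms $\omega_f$ extend holomorphically to $W(\CC)$, and
$\epsilon H^*(W,\CC)=\{\omega_f: f\in S\}\oplus\{\bar\omega_f: f\in S\}\subset H^{k+1}(W,\CC)$.
\end{proposition}

The space $S$ is non-zero. Indeed, $X_1(N)$ has no elliptic points and at least four cusps, so the dimension formula \cite[Theorem 3.5.1]{DS} gives $\dim S\geq-(2r+1)+4r\geq1$.

\subsection{The complex Abel--Jacobi map}

Let $L\subset S^\vee$ be the image of $H_{k+1}(W,\Z)$ under integration of the forms $\omega_f$. This map factors through $\epsilon$. By Proposition \ref{prop:scholl} it is injective on $\epsilon H_{k+1}(W,\R)$, since a real class that kills every $\omega_f$ also kills every $\bar\omega_f$. Hence $L$ is \emph{discrete}.

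A holomorphic form of top degree restricts to zero on each stratum of a proper closed algebraic subset $D\subset W$. Integration therefore extends to a homomorphism
\begin{equation}\label{eq:int}
H_{k+1}(W,D;\Q)\longrightarrow S^\vee .
\end{equation}
If an $r$-dimensional algebraic cycle $Z$ is the boundary of an integral chain $c$, we put
\[
\AJ(Z)=\Big(f\mapsto\int_c\omega_f\Big)\in S^\vee/L .
\]
This is independent of $c$ and additive in $Z$, and $\AJ(\tilde\epsilon Z)=|\Lambda|\AJ(Z)$.

\section{Cycles in CM fibres}\label{s:cycles}

\subsection{Heegner cycles and their generalisations}

Let $\varphi\colon A\to A'$ in $\Isog^t(A)$ have degree $d$. The pair $(A',\varphi(t))$ identifies $(A')^k$ with a fibre of $W$. The endomorphism $\alpha=\varphi\circ\sqrt{-d_K}\circ\varphi^\vee$ of $A'$ is multiplication by $d\sqrt{-d_K}$. For $0\leq k'=2r'\leq k$, let $\Upsilon_{k',\varphi}\subset W\times A^{k'}$ be the subvariety of points
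\[
(\varphi a_1,\dots,\varphi a_{k'},\,b_1,\alpha b_1,\dots,b_{r-r'},\alpha b_{r-r'};\ a_1,\dots,a_{k'}),\qquad a_i\in A,\quad b_i\in A'.
\]
View $\Lambda'=\mu_2^{k'}\rtimes\Sigma_{k'}$ as a subgroup of $\Lambda$ through the first $k'$ factors. It also acts on $A^{k'}$, and we let $\tilde\epsilon'=\sum_{h\in\Lambda'}\chi(h)h$ operate there. Following \cite{bdp3,lil}, define
\[
\Delta_{k',\varphi}=\tilde\epsilon\,\tilde\epsilon'\,\Upsilon_{k',\varphi},\qquad
\Upsilon_\varphi=\Upsilon_{0,\varphi},\qquad
\Delta_\varphi=\Delta_{0,\varphi}=\tilde\epsilon\,\Upsilon_\varphi .
\]
These cycles are null-homologous, because the image of $\tilde\epsilon\tilde\epsilon'$ on cohomology lies in the odd degree $k+1+k'$. The subvariety $\Upsilon_{k',\varphi}$ is stable under the diagonal action of $\Lambda'$. Applying $h\in\Lambda'$ on $A^{k'}$ thus has the same effect on it as applying $h^{-1}$ on $W$, and so
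\begin{equation}\label{eq:oneprojector}
\Delta_{k',\varphi}=|\Lambda'|\,\tilde\epsilon\,\Upsilon_{k',\varphi}.
\end{equation}

The next lemma is needed only for Theorem \ref{thm:products}. The correspondence in its proof is the one used in \cite[Proposition 3.4]{lil}, after \cite{bdp1,bdp3}.

\begin{lemma}\label{lem:relation}
For each $d\geq1$ there is a homomorphism $\Gr^{r+r'+1}((W\times A^{k'})_{\Qb})\to\Gr^{r+1}(W_{\Qb})$ that sends $\Delta_{k',\varphi}$ to $|\Lambda'|d^{r'}\Delta_\varphi$ for all $\varphi$ of degree $d$.
\end{lemma}

\begin{proof}
Let $B\subset A^{k'}$ be the $r'$-th power of the graph of $d\sqrt{-d_K}$, and consider the map $Z\mapsto(\pr_W)_*(Z\cdot(W\times B))$. It commutes with $\tilde\epsilon$. The projection $\Upsilon_{k',\varphi}\to A^{k'}$ is smooth, so $\Upsilon_{k',\varphi}$ meets $W\times B$ transversally, in a copy of $A^{r'}\times(A')^{r-r'}$. Since $\varphi\circ d\sqrt{-d_K}=\alpha\circ\varphi$, this intersection maps onto $\Upsilon_\varphi\simeq(A')^r$ by $\varphi^{r'}\times\mathrm{id}$, which has degree $d^{r'}$. Now apply \eqref{eq:oneprojector}.
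\end{proof}

\subsection{The Galois action}

We use three classical facts about complex multiplication. In them, $F$ is any number field containing $H$.

\begin{itemize}
\item[(CM1)] The image of $G_F$ in $\Aut_{\oh_K}(A_{\tors})=\prod_\ell(\oh_K\otimes\Z_\ell)^\times$ is open \cite[\S 4.5]{serre}.
\item[(CM2)] At a place of $F$ of good reduction above a prime inert in $K$, the reduction of $A$ is supersingular. Hence a positive power of its Frobenius endomorphism is an integer \cite[Chapter 13, \S\S 2, 4]{lang}.
\item[(CM3)] The group $G_{K^{\ab}}$ acts on $A_{\tors}$ through $\oh_K^\times$ \cite[Theorem II.8.2]{silverman}.
\end{itemize}

The subvariety $\Upsilon_{k',\varphi}$ depends only on $t$ and on $C=\ker\varphi$. The universal family, the curve $A$ and its endomorphisms are defined over $H$. Hence $\sigma\in G_H$ carries the subvariety attached to $(C,t)$ to the one attached to $(\sigma C,\sigma t)$. In particular,
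\begin{equation}\label{eq:galois}
\sigma\Delta_{k',\varphi}=\Delta_{k',\psi}\qquad\text{if }\sigma\in G_{H(t)}\text{ and }\ker\psi=\sigma(\ker\varphi).
\end{equation}

\begin{remark}\label{rem:Kab}
Fact (CM3) serves only to show that the cycles are defined over $K^{\ab}$. If $\oh_K^\times\neq\{\pm1\}$, then $H=K$, and $G_K$ acts on $A_{\tors}$ through an abelian group. In all cases, therefore, $\sigma\in G_{K^{\ab}}$ acts on $A_{\tors}$ by a sign $u$. Replacing $(C,t)$ by $(C,ut)$ moves $\Upsilon_{k',\varphi}$ by $(u,\dots,u)\in\mu_2^k$. On this element $\chi$ takes the value $u^k=1$, so $\sigma$ fixes $\Delta_{k',\varphi}$.
\end{remark}

\section{A bound for Abel--Jacobi images of torsion cycles}\label{s:torsion}

\begin{proposition}\label{prop:torsion}
Let $Z$ be an $r$-dimensional cycle on $W_{\Qb}$ that bounds and is torsion in $\Gr^{r+1}(W_{\Qb})$. Then $\AJ(Z)$ is torsion. Suppose further that $\ell$ is a prime, that $\sigma\in G_\Q$ fixes the cycle $Z$, and that $P\in\Z[X]$ satisfies $P(\sigma)=0$ on $H^{k+1}_{\et}(W_{\Qb},\Q_\ell(r+1))$. Then $P(1)$ kills the $\ell$-primary part of $\AJ(Z)$.
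\end{proposition}

\begin{proof}
A non-zero multiple of $Z$ is a sum of differences of members of families of $r$-cycles over smooth connected curves. These families sweep out a set of dimension at most $r+1$. Let $D$ be the union of the finitely many Galois conjugates of its closure. Then $D$ contains $|Z|$, and the class of $Z$ vanishes in $H_k(D,\Q)$ \cite[Proposition 19.1.1]{fulton}. Also $D\neq W$, because $r+1<2r+1$.

Put $U=W_{\Qb}\setminus|Z|$ and $V=W_{\Qb}\setminus D$. By Lefschetz duality, a chain with boundary $Z$ defines a class
\[
c\in H_{k+1}(W,|Z|;\Z)=H^{k+1}(U,\Z).
\]
Let $T$ be the image of $H^{k+1}(W,\Z)$ in $H^{k+1}(V,\Q)=H_{k+1}(W,D;\Q)$. The boundary of $c$ vanishes in $H_k(D,\Q)$, so $c|_V$ lies in $T\otimes\Q$. The map \eqref{eq:int} sends $T$ to $L$, and so induces a homomorphism
\[
T\otimes\Q/\Z\longrightarrow S^\vee/L
\]
that takes the class of $c|_V$ to $\AJ(Z)$. Thus $\AJ(Z)$ is torsion. It remains to show that $P(1)$ kills the image $c_\ell$ of $c|_V$ in $T\otimes\Q_\ell/\Z_\ell$.

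Trivialise $\Z_\ell(1)$ by the roots of unity $e^{2\pi i/\ell^n}$. The comparison theorem \cite[III.3.12]{milne} then identifies singular cohomology tensored with $\Z_\ell$ and \'etale cohomology with coefficients in $\Z_\ell(r+1)$. As $\sigma$ preserves $V$, it acts on $T\otimes\Q_\ell/\Z_\ell$. This module is a quotient of $H^{k+1}_{\et}(W_{\Qb},\Q_\ell(r+1))$, so $P(\sigma)$ kills it. As $\sigma$ preserves $U$, it also acts on the exact sequence
\[
H^{k+1}_{\et}(W_{\Qb},\Z_\ell(r+1))\longrightarrow H^{k+1}_{\et}(U,\Z_\ell(r+1))\overset{\partial}{\longrightarrow}H^{k+2}_{\et,|Z|}(W_{\Qb},\Z_\ell(r+1)).
\]
Up to sign, $\partial c$ is the cycle class of $Z$ with supports \cite[VI.9]{milne}, which $\sigma$ fixes. Hence $\sigma c-c$ comes from $H^{k+1}_{\et}(W_{\Qb},\Z_\ell(r+1))$, and its restriction to $V$ lies in $T\otimes\Z_\ell$. This says that $\sigma c_\ell=c_\ell$. Therefore $P(1)c_\ell=P(\sigma)c_\ell=0$.
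\end{proof}

\begin{corollary}\label{cor:torsion}
There is an integer $M\geq1$ with the following property. Let $Z$ be an integral combination of cycles $\Delta_\varphi$ with $\deg\varphi$ prime to $M$. If $Z$ bounds and is torsion in $\Gr^{r+1}(W_{\Qb})$, then $M\AJ(Z)=0$.
\end{corollary}

\begin{proof}
Take a prime $p$ inert in $K$, large enough that $W$ and $A$ have good reduction above $p$, and a Frobenius element of $G_{H(t)}$ above $p$. By (CM2), some positive power $\sigma$ of it acts as an integer on the prime-to-$p$ torsion of $A$. It then preserves every finite subgroup of order prime to $p$. By \eqref{eq:galois}, it fixes $\Delta_\varphi$ whenever $p\nmid\deg\varphi$.

Say that $\sigma$ induces the $Q$-th power map on the residue field. By smooth proper base change and Deligne's theorem \cite[Th\'eor\`eme 1.6]{deligne}, the characteristic polynomial of $\sigma$ on $H^{2r+1}_{\et}(W_{\Qb},\Q_\ell(r+1))$ lies in $\Q[X]$, is independent of $\ell\neq p$, and has all its roots of absolute value $Q^{1/2}\neq1$. Clearing denominators gives $P\in\Z[X]$ with $P(1)\neq0$.

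Do this for two distinct primes $p_1,p_2$, obtaining $P_1,P_2$. Every $\ell$ differs from one of the two primes, so Proposition \ref{prop:torsion} shows that $M=p_1p_2|P_1(1)P_2(1)|$ has the required property.
\end{proof}

\section{A progression of isogenies}\label{s:isogenies}

Fix a number field $F\supset H(t)$ and a non-zero form $f_0\in S$, with leading term $a\,e^{2\pi i\nu z}$ at $i\infty$. Write
\[
(A_\CC,t)\simeq(\CC/\langle1,\tau\rangle,1/N),\qquad\tau=x+iy,\quad y>0 .
\]
Since $\tau\in K$, the number $x$ is rational. By (CM1), we may choose a prime $q>\max(M,\nu)$, inert in $K$, such that the image of $G_F$ contains the whole factor $(\oh_K\otimes\Z_q)^\times$. Choose a positive multiple $m$ of $qMN$ with $mx/q\in\Z$. For $j\geq0$ and $\beta\in\{0,1\}$, put
\[
n_j=1+jm,\qquad x_\beta=\frac{x+\beta}{q},\qquad y_j=\frac{n_jy}{q},\qquad\tau_{j,\beta}=x_\beta+iy_j .
\]
Then $\tau_{j,\beta}\equiv n_j(\tau+\beta)/q\pmod\Z$. Multiplication by $n_j$ therefore defines an isogeny
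\[
\varphi_{j,\beta}\colon\CC/\langle1,\tau\rangle\longrightarrow\CC/\langle1,\tau_{j,\beta}\rangle ,
\]
whose kernel is generated by $1/n_j$ and $(\tau+\beta)/q$. Its degree $n_jq$ is prime to $M$, and it sends $1/N$ to $1/N$. Thus it belongs to $\Isog^t(A)$, and its cycles lie in the fibre above $\tau_{j,\beta}$. We abbreviate them to $\Upsilon_{j,\beta}$ and $\Delta_{j,\beta}$.

\begin{lemma}\label{lem:conjugate}
There is $\sigma\in G_F$ with $\sigma(\ker\varphi_{j,0})=\ker\varphi_{j,1}$ for all $j$.
\end{lemma}

\begin{proof}
As $q$ is inert, $A[q]$ is a line over the field $\oh_K/q\oh_K$. Some element of $(\oh_K\otimes\Z_q)^\times$ therefore takes $\tau/q$ to $(\tau+1)/q$. By the choice of $q$, it is induced by an element $\sigma\in G_F$ that fixes all torsion points of order prime to $q$, and these include $1/n_j$.
\end{proof}

The endomorphism that defines $\Upsilon_{j,\beta}$ is multiplication by $n_jq\sqrt{-d_K}=i\kappa y_j$, where $\kappa=q^2\sqrt{d_K}/y$ is independent of $j$ and $\beta$. Its matrix in the basis $(1,\tau_{j,\beta})$ is
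\begin{equation}\label{eq:matrix}
R_{j,\beta}=\kappa\begin{pmatrix}-x_\beta&-x_\beta^2-y_j^2\\ 1&x_\beta\end{pmatrix}\in\mathrm M_2(\Z).
\end{equation}
The first column is constant in $j$ and the second is quadratic in $j$.

\section{Abel--Jacobi images of finite differences}\label{s:differences}

Cusp forms decay exponentially at $i\infty$, so we may define $I_{j,\beta}\in S^\vee$ by
\[
I_{j,\beta}(f)=-i\kappa^r\int_{y_j}^\infty(s^2-y_j^2)^r f(x_\beta+is)\,ds .
\]

\begin{proposition}\label{prop:differences}
The cycle $\nabla^{k+1}\Delta_{j,\beta}$ bounds, and
\[
\AJ(\nabla^{k+1}\Delta_{j,\beta})=|\Lambda|\,\nabla^{k+1}I_{j,\beta}\pmod L .
\]
\end{proposition}

\begin{proof}
Fix $\beta$ and let $\TT=\R^2/\Z^2$. Trivialise the family above the vertical line through $x_\beta$ by the map $\Phi\colon\R_{>0}\times\TT^k\to W(\CC)$ given by $z=x_\beta+is$ for $s\in\R_{>0}$, and by $w=u+vz$ for $(u,v)$ in each factor $\TT$. Let $\gamma_j\subset\TT^k$ be the $r$-th power of the graph of $R_{j,\beta}$, so that $\Phi_*(\{y_j\}\times\gamma_j)=\Upsilon_{j,\beta}$.

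If $e_1,e_2$ is the standard basis of $\Z^2$, the class of the graph in $H_2(\TT^2,\Z)=\bigwedge^2\Z^4$ is
\[
(e_1,R_{j,\beta}e_1)\wedge(e_2,R_{j,\beta}e_2).
\]
By \eqref{eq:matrix}, this is a polynomial in $j$ of degree at most $2$. The class of $\gamma_j$ in the free abelian group $H_k(\TT^k,\Z)$ is thus a polynomial of degree at most $k$. Hence $\nabla^{k+1}\gamma_j=\partial\eta_j$ for an integral chain $\eta_j$ in $\TT^k$. With $\Theta_j=\Phi_*([y_0,y_j]\times\gamma_j)$, the chain
\[
c_j=\nabla^{k+1}\Theta_j+\Phi_*(\{y_0\}\times\eta_j)
\]
has boundary $\nabla^{k+1}\Upsilon_{j,\beta}$.

The second term of $c_j$ lies in a fibre, where $\omega_f$ vanishes. On $\Theta_j$, the factor $dz$ in $\omega_f$ lets us replace each $dw$ by $du+z\,dv$. The integral of $(du_1+z\,dv_1)\wedge(du_2+z\,dv_2)$ over the graph of $R_{j,\beta}$ is
\[
\kappa\det\begin{pmatrix}1&z\\ z-x_\beta&x_\beta z-x_\beta^2-y_j^2\end{pmatrix}=-\kappa\big((z-x_\beta)^2+y_j^2\big)=\kappa(s^2-y_j^2).
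\]
Consequently
\begin{align*}
\int_{\Theta_j}\omega_f&=i\kappa^r\int_{y_0}^{y_j}(s^2-y_j^2)^rf(x_\beta+is)\,ds\\
&=I_{j,\beta}(f)+i\kappa^r\int_{y_0}^\infty(s^2-y_j^2)^rf(x_\beta+is)\,ds .
\end{align*}
The last integral is a polynomial in $j$ of degree at most $k$, so $\nabla^{k+1}$ kills it. We obtain $\int_{c_j}\omega_f=\nabla^{k+1}I_{j,\beta}(f)$, and applying $\tilde\epsilon$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:small}
The sequence $J_j=I_{j,0}-I_{j,1}$ tends to $0$ in $S^\vee$, and $J_j\neq0$ for all large $j$.
\end{lemma}

\begin{proof}
We have $|I_{j,\beta}(f)|\leq\kappa^r\int_{y_j}^\infty s^k|f(x_\beta+is)|\,ds$, which is the tail of a convergent integral. This gives the first claim. For the second, $x_1-x_0=1/q$ implies that, as $s\to\infty$,
\[
f_0(x_0+is)-f_0(x_1+is)=\lambda e^{-2\pi\nu s}(1+o(1)),\qquad\lambda=a\,e^{2\pi i\nu x_0}(1-e^{2\pi i\nu/q}).
\]
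Here $\lambda\neq0$ because $0<\nu<q$. After division by $\lambda$, the left side has positive real part for large $s$. Since $(s^2-y_j^2)^r>0$ for $s>y_j$, it follows that $J_j(f_0)\neq0$ for large $j$.
\end{proof}

\section{Griffiths groups of infinite rank}\label{s:rank}

\begin{proposition}\label{prop:nontorsion}
For some $j$, the cycle $Z_j=\Delta_{j,0}-\Delta_{j,1}$ has infinite order in $\Gr^{r+1}(W_{\Qb})$.
\end{proposition}

\begin{proof}
Suppose that every $Z_j$ is torsion. Then so is $\nabla^{k+1}Z_j$, and Corollary \ref{cor:torsion} together with Proposition \ref{prop:differences} gives
\[
M|\Lambda|\,\nabla^{k+1}J_j\in L\qquad\text{for all }j .
\]
As $J_j\to0$ and $L$ is discrete, $\nabla^{k+1}J_j=0$ for all large $j$. So $J_j$ eventually agrees with a polynomial in $j$. This polynomial tends to $0$, and is therefore zero. That contradicts Lemma \ref{lem:small}.
\end{proof}

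\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:products}]
The first theorem is the case $k'=0$ of the second. The cycles are defined over $K^{\ab}$ by Remark \ref{rem:Kab}, so it suffices to show that they span an infinite-dimensional subspace of $\Gr^{r+r'+1}((W\times A^{k'})_{\Qb})\otimes\Q$.

If they do not, then finitely many of them span this subspace. These are defined over one number field $F\supset H(t)$, and $G_F$ then acts trivially on the whole subspace. Carry out the construction of Section \ref{s:isogenies} with this $F$. By Lemma \ref{lem:conjugate} and \eqref{eq:galois}, the cycle $\Delta_{k',\varphi_{j,0}}-\Delta_{k',\varphi_{j,1}}$ is torsion for every $j$. When $k'=0$, this cycle is $Z_j$. When $k'>0$, the two isogenies have the same degree, so Lemma \ref{lem:relation} maps it to a non-zero multiple of $Z_j$. In both cases every $Z_j$ is torsion, contrary to Proposition \ref{prop:nontorsion}.
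\end{proof}

\end{document}
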